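\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{\sc Theorem}
\newtheorem{prop}{\sc Proposition}
\newtheorem*{Def}{\sc Definition}
\newtheorem*{cor}{\sc Corollary}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\title{IN EVERY DEPTH, AT LEAST THREE EIGHTHS OF THE MULTIPLE ZETA VALUES ARE TRANSCENDENTAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $r\ge1$, the multiple zeta values of depth $r$ are transcendental for a set of indices of lower density at least $3/8$. More precisely, for almost every index whose first or last entry is even, one of the numbers $\zeta(a_1,\ldots,a_r)$ and $\zeta(a_r,\ldots,a_1)$ is transcendental. We obtain the density $1/2$ for Euler's double zeta values, and for the sequence $\zeta(3),\zeta(3,3),\zeta(3,3,3),\ldots$ All results are unconditional.
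\end{abstract}

\section{Introduction}

By a {\it composition} we mean a finite list $\ba=(a_1,\ldots,a_r)$ of positive integers. Its {\it depth} is $r$, its {\it weight} is $a_1+\cdots+a_r$, and its {\it reverse} is $\widetilde\ba=(a_r,\ldots,a_1)$. If $a_1\ge2$, we call it {\it admissible} and attach to it the {\it multiple zeta value} and the {\it multiple zeta star value}
\begin{equation}
\zeta(\ba)=\sum_{n_1>\cdots>n_r>0}n_1^{-a_1}\cdots n_r^{-a_r},\qquad
\zeta^\star(\ba)=\sum_{n_1\ge\cdots\ge n_r>0}n_1^{-a_1}\cdots n_r^{-a_r}.
\end{equation}
Both are taken to be $1$ for the empty composition. There are $\binom{X-1}{r}$ admissible compositions of depth $r\ge1$ and weight at most $X$.

It is conjectured that $\zeta(\ba)$ is transcendental for every non-empty admissible $\ba$. The known cases come from Lindemann's theorem, through evaluations as rational multiples of a power of $\pi$. Examples are Euler's $\zeta(2k)$ and the numbers $\zeta(3,1,\ldots,3,1)$ of \cite{BBBL}. There are deep irrationality results for the odd zeta values (\cite{Ap}, \cite{BR}, and recently \cite{FLSZ}), but none of these values is known to be transcendental.

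One may ask instead for what proportion of the compositions the conjecture can be proved. In depth $1$, Euler's formula gives one half. In depth $r$, the sum formula \cite{Gr} gives one transcendental value in each even weight greater than $r$, which amounts to density zero. By Hoffman's theorem on symmetric sums \cite{H1}, if all the entries of $\ba$ are even, the sum of $\zeta$ over the $r!$ permutations of $\ba$ is a positive rational multiple of a power of $\pi$. This gives the density $1/(2^rr!)$. As far as we know, no positive bound independent of the depth has been obtained. Our main result, proved in Section \ref{S5}, is such a bound:

\begin{thm}\label{T1}--- Let $r\ge1$, and let $T_r(X)$ be the number of admissible compositions $\ba$ of depth $r$ and weight at most $X$ for which $\zeta(\ba)$ is transcendental. Then
\begin{equation}\label{E2}
\liminf_{X\to\infty}\ T_r(X)\Big/\binom{X-1}{r}\ \ge\ \frac38 .
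\end{equation}
The same holds with $\zeta^\star$ in place of $\zeta$.
\end{thm}

We can locate these transcendental numbers up to a choice between two.

\begin{Def}--- A set of $t$-tuples of positive integers is called negligible if it has $o(X^t)$ elements in $[1,X]^t$ as $X\to\infty$.
\end{Def}

We write $C_r$ for the set of compositions of depth $r$ all of whose entries are at least $2$. The other compositions of depth $r$ form a negligible set.

\begin{thm}\label{T2}--- Let $r\ge2$, and let each of $\theta$, $\theta'$ be one of the functions $\zeta$, $\zeta^\star$. The set of $\ba\in C_r$ such that $a_1$ or $a_r$ is even and
\begin{equation}\label{E3}
\rho(\ba)=\theta(\ba)+(-1)^r\theta'(\widetilde\ba)
\end{equation}
is algebraic, is negligible.
\end{thm}

The number $\rho(\ba)$ is a polynomial in multiple zeta values of smaller depth, whose nature is in general unknown. We cannot decide its transcendence for a typical given $\ba$. Instead we let the two end entries $a_1$ and $a_r$ vary independently. In Section \ref{S1} we apply to this polynomial a derivation of the field $\bf R$ that does not kill $\pi$. Each algebraic value then gives a linear equation in the derivatives of values of smaller depth. After taking finite differences, every term of the equation is a function of $a_1$ times a function of $a_r$, and one of the two factors is a known Dirichlet series. On a large enough grid the unknown factors can be eliminated, which leaves a determinant of known series equal to zero. Sections \ref{S2} and \ref{S3} show that this determinant rarely vanishes, and Section \ref{S4} supplies the grids.

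For Euler's double zeta values the parity condition can be dropped, as we show in Section \ref{S6}:

\begin{thm}\label{T3}--- The numbers $\zeta(a,b)+\zeta(b,a)$ and $\zeta^\star(a,b)+\zeta^\star(b,a)$ are transcendental for all $(a,b)\in C_2$ outside a negligible set. Hence, when $r=2$, Theorem \ref{T1} holds with $1/2$ in place of $3/8$.
\end{thm}

The same derivation also applies when the entries are fixed and the depth grows. Let $\{s\}^m$ be the composition consisting of $m$ entries equal to $s$. In Section \ref{S7} we prove:

\begin{thm}\label{T4}--- For all integers $s\ge2$ and $M\ge1$, at least $M$ of the $2M$ numbers $\zeta(\{s\}^m)$, $1\le m\le2M$, are transcendental.
\end{thm}

This is of interest when $s$ is odd. The case $M=1$ follows from $\zeta(s)^2-2\zeta(s,s)=\zeta(2s)$. Similar quadratic identities hold in higher depth, but using each of them separately gives only about $\sqrt M$ transcendental values. In a related direction, M.~R.~Powers \cite{Po} has used the transcendence of $\pi$ to count transcendental values among the derivatives of the gamma function.

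\medskip
{\it Remark}--- These theorems do not prove the transcendence of any prescribed multiple zeta value. They also say nothing about the proportion among all compositions of a given weight, whose depth is typically about half the weight. Their only input from transcendence theory is Lindemann's theorem.

\section{A derivation and the antipode relation}\label{S1}

Complete $\pi$ to a transcendence basis of $\bf R$ over $\bf Q$, and consider the derivation $\pi\,\partial/\partial\pi$ of the field generated by this basis. In characteristic zero, a derivation of a field extends uniquely to any algebraic extension (\cite{La}, Ch.~VIII, \S5). We thus get a derivation $d:{\bf R}\to{\bf R}$ with $d\pi=\pi$, which we fix. It vanishes on algebraic numbers, as one sees by applying it to a minimal equation. By Euler's formula,
\begin{equation}\label{E4}
d\zeta(k)=k\,\zeta(k)\qquad\text{for even }k\ge2.
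\end{equation}
The map $d$ is not continuous, and we shall apply it only to finite sums of products.

For $\ba\in C_r$ and $0\le j\le r$, put $\ba_{\le j}=(a_1,\ldots,a_j)$ and $\ba_{>j}=(a_{j+1},\ldots,a_r)$. Put also
$$\eta(\ba)=(-1)^r\zeta^\star(\widetilde\ba)=(-1)^r\sum_{0<n_1\le\cdots\le n_r}n_1^{-a_1}\cdots n_r^{-a_r},$$
with the value $1$ for the empty composition. The following identity is the well-known antipode relation for quasi-symmetric functions (see \cite{H2}).

\begin{prop}\label{P1}--- For $r\ge1$ and $\ba\in C_r$, we have
\begin{equation}\label{E5}
\sum_{j=0}^r\zeta(\ba_{\le j})\,\eta(\ba_{>j})=0.
\end{equation}
\end{prop}

For $1\le j\le r$, let $S_j$ be the sum of $n_1^{-a_1}\cdots n_r^{-a_r}$ over the positive integers satisfying $n_1>\cdots>n_j\le n_{j+1}\le\cdots\le n_r$, and let $S_0=S_{r+1}=0$. By separating the cases $n_j\le n_{j+1}$ and $n_j>n_{j+1}$, we see that the $j$-th term of (\ref{E5}) is $(-1)^{r-j}(S_j+S_{j+1})$. The sum therefore telescopes to $0$.

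\medskip
For $1\le i\le r-1$, we say that a function on $C_r$ is {\it of type $i$} if it depends on $a_i$ and $a_{i+1}$ only through their sum. It may depend on the other entries in any way.

\begin{prop}\label{P2}--- Let $r\ge2$ and let $\rho$ be as in $(\ref{E3})$. There are functions $\gamma_1,\ldots,\gamma_{r-1}$ from $C_r$ to $\bf R$, with $\gamma_i$ of type $i$, such that
\begin{equation}\label{E6}
\sum_{j=1}^{r-1}\Big(d\zeta(\ba_{\le j})\cdot\eta(\ba_{>j})+\zeta(\ba_{\le j})\cdot d\eta(\ba_{>j})\Big)=\sum_{i=1}^{r-1}\gamma_i(\ba)
\end{equation}
for every $\ba\in C_r$ for which $\rho(\ba)$ is algebraic.
\end{prop}

Sort the terms of $\zeta^\star(\ba)-\zeta(\ba)$ according to the least $i$ with $n_i=n_{i+1}$. This writes the difference as a sum of functions of types $1,\ldots,r-1$. The same is true of $\zeta^\star(\widetilde\ba)-\zeta(\widetilde\ba)$. Hence
$$\zeta(\ba)+\eta(\ba)=\rho(\ba)-\sum_{i=1}^{r-1}c_i(\ba)$$
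with $c_i$ of type $i$. The left side is the sum of the terms $j=0$ and $j=r$ of (\ref{E5}). Applying $d$ to (\ref{E5}) and using $d\rho(\ba)=0$, we obtain (\ref{E6}) with $\gamma_i=d\circ c_i$.

\section{Linear independence of some Dirichlet series}\label{S2}

For a composition $\bu=(u_1,\ldots,u_t)$ and an integer $n\ge1$, let
$$H_n(\bu)=\sum_{n>n_1>\cdots>n_t>0}n_1^{-u_1}\cdots n_t^{-u_t},\qquad
H_n^\star(\bu)=\sum_{n\ge n_1\ge\cdots\ge n_t>0}n_1^{-u_1}\cdots n_t^{-u_t},$$
with the value $1$ when $t=0$. The next proposition is known; see \cite{AS} for more general results. We include the usual short argument.

\begin{prop}\label{P3}--- Let $R_\bu$ be real rational functions indexed by the compositions, all but finitely many of them zero. If $\sum_\bu R_\bu(n)H_n(\bu)=0$ for all large $n$, then every $R_\bu$ is zero. The same holds with $H^\star_n$ in place of $H_n$.
\end{prop}

Suppose that there is a non-trivial relation. Choose one in which the greatest depth $t$ that occurs is minimal, and among these, one with the fewest terms of depth $t$. Clearly $t\ge1$, and we may assume that one of the coefficients in depth $t$ is $1$. Subtract the relation at $n$ from the relation at $n+1$, using
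$$H_{n+1}(b,\bv)=H_n(b,\bv)+n^{-b}H_n(\bv).$$
In the resulting relation, the coefficient of $H_n(\bv)$ is
\begin{equation}\label{E7}
R_\bv(n+1)-R_\bv(n)+\sum_{b\ge1}R_{(b,\bv)}(n+1)\,n^{-b}.
\end{equation}
This relation has no term of depth greater than $t$ and fewer terms of depth $t$. By minimality, all the rational functions (\ref{E7}) are zero.

For $\bv$ of depth $t$, this says that $R_\bv$ is periodic, hence constant. For a suitable $\bv$ of depth $t-1$, it then says that $R_\bv(n+1)-R_\bv(n)$ has a pole at $0$ and no other finite pole. This is impossible. Indeed, if $R_\bv$ has no integer pole, neither has the difference. If its least and greatest integer poles are $p$ and $q$, the difference has poles at both $p-1$ and $q$.

The second assertion follows from the first, because $H_n^\star(\bu)-H_{n+1}(\bu)$ is a sum of terms $H_{n+1}(\bv)$ with $\bv$ of smaller depth than $\bu$.

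\begin{cor}--- In each of the two following families of functions of an integer $x$, no non-trivial finite linear combination with real coefficients vanishes for all large $x$:\par
$a)$ the function $x\zeta(x)$ together with the functions $\zeta(x+s,\bu)$;\par
$b)$ the functions $\zeta^\star(x+s,\bu)$.\par
\noindent Here $s$ runs over $\bf Z$ and $\bu$ over all compositions, including the empty one.
\end{cor}

We have
$$\zeta(x+s,\bu)=\sum_{n\ge1}n^{-s}H_n(\bu)\,n^{-x},\qquad \zeta^\star(x+s,\bu)=\sum_{n\ge1}n^{-s}H^\star_n(\bu)\,n^{-x}.$$
A linear combination is therefore a series $\sum(\alpha_n+\beta_nx)n^{-x}$, where $\alpha_n$ and $\beta_n$ grow at most polynomially. If such a series vanishes for all large $x$, then all $\alpha_n$ and $\beta_n$ are zero, since otherwise its first non-zero term would dominate. The vanishing of $\beta_1$ shows that $x\zeta(x)$ does not occur. By Proposition \ref{P3}, the vanishing of the $\alpha_n$ shows that no other function occurs.

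\section{Zeros of Dirichlet series in several variables}\label{S3}

For a $t$-tuple $\bn$ of positive integers, write $|\bn|=n_1\cdots n_t$ and $\bn^{-\bx}=n_1^{-x_1}\cdots n_t^{-x_t}$. Let $\mathcal D_t$ be the set of series
\begin{equation}
F(\bx)=\sum_\bn P_\bn(\bx)\,\bn^{-\bx},\qquad P_\bn\in{\bf Q}[x_1,\ldots,x_t],
\end{equation}
for which there is a constant $K$ such that each $P_\bn$ has degree at most $K$ and coefficients at most $K|\bn|^K$ in absolute value. Such a series converges absolutely when all $x_i\ge K+2$, and we consider its values at these integer points only.

The set $\mathcal D_t$ is a ring. It contains the series $\zeta$, $\zeta^\star$ and $\eta$, evaluated at any list of distinct variables shifted by fixed integers.

\begin{prop}\label{P4}--- Let $F\in\mathcal D_t$ be a series whose coefficients $P_\bn$ are not all zero. Then the set of its zeros is negligible.
\end{prop}

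Fix $\bn_0$ with $P_{\bn_0}\ne0$, and a real number $\tau$ with $0<\tau<1$. Put $Y=(2|\bn_0|)^{2/\tau}$, and let $\mathcal N$ be the set of $\bn$ such that $P_\bn\ne0$ and $|\bn|\le Y$. This set is finite and contains $\bn_0$. Below, the implied constants depend on $F$ and $\tau$.

Let $X$ be large and let $\bx\in[\tau X,X]^t$ be an integer point. The sum of the terms with $|\bn|>Y$ is
$$\ll X^K\sum_{|\bn|>Y}|\bn|^{K-\tau X}\ll X^KY^{-\tau X/2}\le X^K2^{-X}\,\bn_0^{-\bx}.$$
Discard the points $\bx$ at which $P_\bn$ vanishes for some $\bn\in\mathcal N$; there are $O(X^{t-1})$ of them. Discard also those for which
$$\Big|\sum_{i=1}^tx_i\log(n_i/n_i')\Big|\le\sqrt X$$
for two distinct elements $\bn$, $\bn'$ of $\mathcal N$. Since these linear forms are non-zero, there are $O(X^{t-1/2})$ such points.

For a remaining point $\bx$, let $\bn_1\in\mathcal N$ maximize $\bn^{-\bx}$. The finitely many polynomials $P_\bn$ with $\bn\in\mathcal N$ have a common denominator, so that $|P_{\bn_1}(\bx)|\gg1$. All the other terms of the series add up to $O(X^Ke^{-\sqrt X}\,\bn_1^{-\bx})$. Hence $F(\bx)\ne0$ when $X$ is large enough.

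It follows that $F$ has at most $t\tau X^t+o(X^t)$ zeros in $[1,X]^t$. As $\tau$ is arbitrary, the proposition is proved.

\section{Translates and grids in non-negligible sets}\label{S4}

We need two standard counting arguments. The first is Poincar\'e recurrence, and the second goes back to K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. When $r\ge2$, we write a composition of depth $r$ as $(x,\bb,y)$, where $\bb$ has depth $r-2$.

\begin{prop}\label{P5}--- Let $\Omega$ be a non-negligible set of compositions of depth $r\ge2$.\par
$a)$ For every $\bv\in{\bf Z}^r$, there is an integer $h\ge1$ such that $\Omega\cap(\Omega-h\bv)$ is non-negligible.\par
$b)$ For all $p,q\ge1$, the set of tuples $(x_1,\ldots,x_p,\bb,y_1,\ldots,y_q)$ such that $(x_i,\bb,y_l)\in\Omega$ for all $i$ and $l$ is non-negligible.
\end{prop}

There are $\delta>0$ and arbitrarily large integers $X$ for which $\Omega$ has at least $\delta X^r$ elements in $[1,X]^r$. We consider only these $X$.

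Take an integer $N>1/\delta$. Each of the sets $\Omega-i\bv$, for $0\le i<N$, has at least $\delta X^r-O(X^{r-1})$ elements in $[1,X]^r$. If $a)$ were false, any two of them would share only $o(X^r)$ elements of this box. Their union would then have more than $X^r$ elements in it, which is absurd.

To prove $b)$, fix $\bb\in[1,X]^{r-2}$ and let $f(x,y)$ be the indicator function of the condition $(x,\bb,y)\in\Omega$. Denote by $\mathbb E$ the mean over integer variables in $[1,X]$. By convexity,
$$\mathop{\mathbb E}_{x_i,\,y_l}\prod_{i,l}f(x_i,y_l)
=\mathop{\mathbb E}_{x_i}\Big(\mathop{\mathbb E}_y\prod_if(x_i,y)\Big)^q
\ge\Big(\mathop{\mathbb E}_y\big(\mathop{\mathbb E}_xf(x,y)\big)^p\Big)^q
\ge\Big(\mathop{\mathbb E}_{x,y}f(x,y)\Big)^{pq}.$$
Taking the mean over $\bb$ and using convexity once more, we find that the tuples in $b)$ fill a proportion at least $\delta^{pq}$ of their box.

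\section{Proof of Theorems 1 and 2}\label{S5}

We first prove Theorem \ref{T2}. Reversing $\ba$ and exchanging $\theta$ with $\theta'$ multiplies $\rho(\ba)$ by $(-1)^r$. It is therefore enough to show that
$$\Omega=\{\ba\in C_r:\ a_1\text{ is even and }\rho(\ba)\text{ is algebraic}\}$$
is negligible. Suppose that it is not.

\subsection{Removing the functions $\gamma_i$}

Let ${\bf e}_1,\ldots,{\bf e}_r$ be the standard basis of ${\bf Z}^r$. Apply Proposition \ref{P5}, $a)$ successively with the $r-1$ vectors ${\bf e}_i-{\bf e}_{i+1}$. We get positive integers $h_1,\ldots,h_{r-1}$ and a non-negligible set $\Omega'$ such that
$$\ba^\eps=\ba+\sum_{i=1}^{r-1}\eps_ih_i({\bf e}_i-{\bf e}_{i+1})$$
belongs to $\Omega$ for all $\ba\in\Omega'$ and all $\eps\in\{0,1\}^{r-1}$.

Write (\ref{E6}) for $\ba^\eps$, multiply it by $(-1)^{|\eps|}$, where $|\eps|=\sum\eps_i$, and sum over $\eps$. Since $\gamma_i(\ba^\eps)$ does not depend on $\eps_i$, the right sides cancel. Thus, for every $\ba\in\Omega'$,
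\begin{equation}\label{E9}
\sum_\eps\sum_{j=1}^{r-1}(-1)^{|\eps|}\Big(d\zeta(\ba^\eps_{\le j})\cdot\eta(\ba^\eps_{>j})+\zeta(\ba^\eps_{\le j})\cdot d\eta(\ba^\eps_{>j})\Big)=0.
\end{equation}

\subsection{Separating the two ends}

Write $\ba=(x,\bb,y)$, and let $1\le j\le r-1$. The composition $\ba^\eps_{\le j}$ does not involve $y$. It is obtained from $\ba_{\le j}$ by a shift which depends only on $(\eps_1,\ldots,\eps_j)$, and which determines this tuple, as one sees by reading its entries from the left. Likewise $\ba^\eps_{>j}$ does not involve $x$. It is obtained from $\ba_{>j}$ by a shift which depends only on $(\eps_j,\ldots,\eps_{r-1})$, and which determines this tuple.

Put $q=2+4+\cdots+2^{r-1}$. Let $F_1,\ldots,F_q$ be the functions
$$(x,\bb)\longmapsto\zeta(\ba^\eps_{\le j}),\qquad\text{indexed by }(j;\eps_1,\ldots,\eps_j),$$
and let $F_0(x,\bb)=x\zeta(x)$. Let $G_1,\ldots,G_q$ be the functions
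$$(\bb,y)\longmapsto\eta(\ba^\eps_{>j}),\qquad\text{indexed by }(j;\eps_j,\ldots,\eps_{r-1}),$$
where $G_1$ has the index $(1;0,\ldots,0)$.

Collect the first summands of (\ref{E9}) according to the index of their factor $G_\nu$, and the second summands according to the index of their factor $F_\mu$. Only one first summand contributes to $G_1$, namely the one with $j=1$ and $\eps=0$. Its coefficient is $d\zeta(x)$, which is equal to $x\zeta(x)$ by (\ref{E4}) because $x$ is even. Hence there are real functions $U_\nu$ and $V_\mu$ such that
\begin{equation}\label{E10}
F_0(x,\bb)\,G_1(\bb,y)+\sum_{\nu=2}^qU_\nu(x,\bb)\,G_\nu(\bb,y)+\sum_{\mu=1}^qF_\mu(x,\bb)\,V_\mu(\bb,y)=0
\end{equation}
for all $(x,\bb,y)\in\Omega'$. All we shall use about them is that $U_\nu$ does not depend on $y$ and that $V_\mu$ does not depend on $x$.

\subsection{Eliminating the unknown functions}

Consider the product
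$$\Delta=\det\big(F_\mu(x_i,\bb)\big)_{0\le\mu,i\le q}\cdot\det\big(G_\nu(\bb,y_l)\big)_{1\le\nu,l\le q}.$$
It is an element of $\mathcal D_{2q+r-1}$, in the variables $x_0,\ldots,x_q$, $\bb$, $y_1,\ldots,y_q$.

Let us check that it is not zero. Fix $\bb$ with large entries. By the description of the shifts above, $F_1,\ldots,F_q$ become functions $\zeta(x+s,\bu)$ with distinct pairs $(s,\bu)$. Similarly, $G_1,\ldots,G_q$ become functions $\pm\zeta^\star(y+s,\bu)$ with distinct pairs $(s,\bu)$. By the Corollary of Proposition \ref{P3}, each of the families $(F_0,\ldots,F_q)$ and $(G_1,\ldots,G_q)$ is linearly independent on every half-line of large integers. We can therefore choose large $x_i$ and $y_l$ for which both determinants are non-zero.

By Proposition \ref{P4}, the zeros of $\Delta$ form a negligible set. So do the points having a coordinate below any given bound. By Proposition \ref{P5}, $b)$, there is therefore a point at which $\Delta\ne0$ and such that $(x_i,\bb,y_l)\in\Omega'$ for all $i$ and $l$.

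Since the second determinant is non-zero at this point, there are real numbers $w_1,\ldots,w_q$ such that $\sum_lw_lG_\nu(\bb,y_l)$ is equal to $1$ for $\nu=1$ and to $0$ for $\nu\ge2$. Write (\ref{E10}) at $(x_i,\bb,y_l)$, multiply by $w_l$ and sum over $l$. We obtain
$$F_0(x_i,\bb)+\sum_{\mu=1}^q\Big(\sum_{l=1}^qw_lV_\mu(\bb,y_l)\Big)F_\mu(x_i,\bb)=0\qquad(0\le i\le q).$$
The coefficients in parentheses do not depend on $i$, so the first determinant is zero. This contradiction proves Theorem \ref{T2}.

\subsection{Counting}

We now deduce Theorem \ref{T1}. The case $r=1$ follows from Euler's formula, so let $r\ge2$. Let $\theta$ be $\zeta$ or $\zeta^\star$, and let $A$ be the set of $\ba\in C_r$ of weight at most $X$ for which $a_1$ or $a_r$ is even. The set $A$ is stable under reversal and has $(\frac34+o(1))\binom{X-1}r$ elements.

By Theorem \ref{T2} with $\theta'=\theta$, for all but $o(X^r)$ elements $\ba$ of $A$, at least one of $\theta(\ba)$ and $\theta(\widetilde\ba)$ is transcendental. Hence $\theta(\ba)$ is transcendental for at least $\frac12|A|-o(X^r)$ elements of $A$. This is (\ref{E2}).

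\section{Double zeta values}\label{S6}

In depth $2$, the numbers of Theorem \ref{T3} are
$$\zeta(x,y)+\zeta(y,x)=\zeta(x)\zeta(y)-\zeta(x+y),\qquad
\zeta^\star(x,y)+\zeta^\star(y,x)=\zeta(x)\zeta(y)+\zeta(x+y).$$
In view of Theorem \ref{T2}, it remains to treat the pairs $(x,y)\in C_2$ of odd integers. Suppose that one of these two expressions is algebraic on a non-negligible set $\Omega$ of such pairs. Since $x+y$ is even, formula (\ref{E4}) gives
$$(x+y)\,\zeta(x+y)=\pm\big(d\zeta(x)\cdot\zeta(y)+\zeta(x)\cdot d\zeta(y)\big)\qquad\text{for }(x,y)\in\Omega,$$
with a fixed sign. The right side is a kernel of rank at most $2$. By Proposition \ref{P5}, $b)$, the series
$$\det\big((x_i+y_l)\,\zeta(x_i+y_l)\big)_{1\le i,l\le3}\in\mathcal D_6$$
therefore vanishes on a non-negligible set. By Proposition \ref{P4}, it is the zero series.

On the other hand, fix distinct large integers $y_1,y_2,y_3$, and suppose that $\sum_lw_l(x+y_l)\zeta(x+y_l)$ vanishes for all large $x$. As in the proof of the Corollary of Proposition \ref{P3}, the coefficient $\sum_lw_ln^{-y_l}$ of $xn^{-x}$ is then zero for every $n$, so that $w_1=w_2=w_3=0$. The determinant is thus non-zero for suitable large $x_1,x_2,x_3$, a contradiction.

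This proves the first assertion of Theorem \ref{T3}. The second follows by pairing $(x,y)$ with $(y,x)$.

\section{Compositions with a repeated entry}\label{S7}

Let $V(c_0,\ldots,c_N)$ denote the number of sign changes in a finite real sequence, zeros being ignored. For a real power series $f=\sum c_iz^i$, put $V_N(f)=V(c_0,\ldots,c_N)$. We use the following classical fact (see \cite{PS}, Part V).

\begin{prop}\label{P6}--- For every real number $t>0$, we have $V_N((1+tz)f)\le V_N(f)$.
\end{prop}

Multiplying by $1+tz$ amounts to replacing $c_i$ by $c_i+tc_{i-1}$ for $i=N,N-1,\ldots,1$ in turn. At each step, the new term either has the sign of $c_i$, or has the sign of $c_{i-1}$, or is zero. In the first case $V$ is unchanged. In the other two cases the effect on $V$ is that of deleting $c_i$, which cannot increase it.

\medskip
We now prove Theorem \ref{T4}. Consider the formal power series
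$$g(z)=\sum_{m\ge0}\zeta(\{s\}^m)z^m=\prod_{n\ge1}\Big(1+\frac z{n^s}\Big),\qquad
f(z)=\sum_{m\ge1}(-1)^m\,d\zeta(\{s\}^m)\,z^m.$$
The product formula shows that
\begin{equation}\label{E11}
g(z)g(-z)=\sum_{m\ge0}(-1)^m\zeta(\{2s\}^m)z^{2m}.
\end{equation}
The number $\zeta(\{2s\}^m)$ is the $m$-th elementary symmetric function of the numbers $n^{-2s}$. By Newton's identities and Euler's formula, it is a positive rational multiple of $\pi^{2sm}$.

Apply $d$ to each coefficient of (\ref{E11}). The left side becomes $f(z)g(z)+f(-z)g(-z)$. Hence the coefficient of $z^{2m}$ in $fg$ is
$$(-1)^m\,sm\,\zeta(\{2s\}^m).$$
For $m=1,\ldots,M$, these numbers are non-zero and alternate in sign. When $L$ is large enough, the same is true of the corresponding coefficients of $f(z)\prod_{n\le L}(1+z/n^s)$. It follows that $f$ is non-zero modulo $z^{2M+1}$ and, by Proposition \ref{P6}, that $V_{2M}(f)\ge M-1$.

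At least $M$ of the numbers $d\zeta(\{s\}^m)$, $1\le m\le2M$, are therefore non-zero. The corresponding values $\zeta(\{s\}^m)$ are transcendental, which proves Theorem \ref{T4}.

\end{document}
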